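\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Esq}{\overline{\mathcal E}_{\mathrm{sq}}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Square-lattice crystallization up to the golden ratio]{Crystallization to the square lattice up to the golden ratio and for all summable power tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

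\begin{document}

\begin{abstract}
We study the minimal energy of $N$ points in the plane interacting through a radial pair potential. For the square well with hard core $1$ and range $r_{max}$, B\'etermin, De Luca and Petrache proved that the energy per particle tends to the square-lattice value $-4$ when $r_{max}=\sqrt2$. We show that the limit is $-4$ if and only if $\sqrt2\le r_{max}<\varphi$, where $\varphi$ is the golden ratio.

More generally, we find the ground state energy per particle of every potential with a sufficiently repulsive core of radius $1$ that vanishes on $[\varphi,\infty)$, with no assumption on the shape or regularity of the well. It is given by the triangular lattice or by a four-point problem. This yields a necessary and sufficient condition for the square lattice to be optimal.

Finally, a stable square lattice remains optimal under small attractive tails of order $r^{-p}$ for every $p>2$. This is the whole summable range; the earlier result required $p>4$.
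\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The minimization problem}
For a potential $V:(0,\infty)\to\R\cup\{+\infty\}$ and a finite set $X\subset\R^2$, let
\[
\E[V](X):=\frac12\sum_{\substack{x,y\in X\\ x\ne y}}V(|x-y|),\qquad \E[V](N):=\inf_{\sharp X=N}\E[V](X).
\]
The \emph{energy per point} of a periodic set $Y$ is the limit of $\E[V](Y\cap B_R)/\sharp(Y\cap B_R)$ as $R\to\infty$. We call $Y$ \emph{optimal} if this number equals $\lim_N\E[V](N)/N$. We write $\Esq[V]$ for the infimum over $t>0$ of the energy per point of $t\Z^2$.

B\'etermin, De Luca and Petrache \cite{BDP} established the bounds
\begin{equation}\label{bdp}
N\Esq[V]\le\E[V](N)\le N\Esq[V]+O(N^{1/2})
\end{equation}
in three cases. The first is the square well
\begin{equation}\label{well}
V(r)=\begin{cases}+\infty,&r<1,\\-1,&1\le r\le r_{max},\\0,&r>r_{max},\end{cases}
\end{equation}
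with $r_{max}=\sqrt2$. The second consists of regularizations of this well, subject to convexity conditions, whose ratio of range to core radius is sufficiently close to $\sqrt2$. The third allows in addition a small nonpositive tail of order $r^{-p}$ with $p>4$. We extend all three results. The thresholds turn out to be $p=2$ for the decay and
\[
\varphi:=\frac{1+\sqrt5}{2}=2\cos36^\circ=2\sin54^\circ=\frac1{2\cos72^\circ}
\]
for the range.

\subsection{Description of the main results}

\begin{theorem}\label{thm1}
Let $V$ be as in \eqref{well}. If $\sqrt2\le r_{max}<\varphi$, then $\Esq[V]=-4$ and, for every $N\ge1$,
\[
-4N+\tfrac1{18}N^{1/2}\le\E[V](N)\le-4N+10N^{1/2}.
\]
Both endpoints are sharp: $\E[V](N)=-3N+O(N^{1/2})$ if $1\le r_{max}<\sqrt2$, and $\E[V](N)\le-\frac{13}3N+O(N^{1/2})$ if $r_{max}\ge\varphi$.
\end{theorem}

The lower bound in \cite{BDP} comes from the fact that a particle has at most eight neighbors. This fails once $r_{max}\ge1/(2\sin20^\circ)\approx1.462$. We count crossings instead. In a set with mutual distances at least $1$, a segment shorter than $\varphi$ between two of its points is crossed by at most one other such segment (Lemma \ref{lem:cross}).

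This fact does not involve the potential, so it applies to every $V$ such that
\begin{itemize}
\item[(A)] $\inf V=-1$;
\item[(B)] $V(r)\ge21$ for $0<r<1$;
\item[(C)] $V(r)=0$ for $r\ge\varphi$.
\end{itemize}
A \emph{cell} is a convex quadrilateral $Q$ whose side lengths $a_1,\dots,a_4$ and diagonal lengths $b_1,b_2$ all lie in $[1,\varphi)$. Let $\Q$ be the set of cells. The square $\boxtimes_t$ of side $t$ is a cell when $t\in J:=[1,\varphi/\sqrt2)$. The four-point energy of \cite{BDP} is
\[
\E_4[V](Q):=\frac12\sum_{i=1}^4V(a_i)+V(b_1)+V(b_2).
\]
Repeated half-turns about midpoints of sides tile the plane with copies of $Q=x_1x_2x_3x_4$. The vertices of this tiling form the periodic set
\[
Y_Q:=\{x_1,x_2\}+\Z(x_3-x_1)+\Z(x_4-x_2).
\]

\begin{theorem}\label{thm2}
Let $V$ satisfy {\rm(A)--(C)}, and set $e[V]:=\min\{-3,\ \inf_{\Q}\E_4[V]\}$. Then, for every $N\ge1$,
\[
Ne[V]+\tfrac1{18}N^{1/2}\le\E[V](N)\le Ne[V]+10N^{1/2}.
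\]
The energy per point of $Y_Q$ is $\E_4[V](Q)$, and that of the triangular lattice of spacing $r\in[1,\varphi)$ is $3V(r)$. Moreover, \eqref{bdp} holds if and only if $\inf_{t\in J}\E_4[V](\boxtimes_t)=e[V]$.
\end{theorem}

Thus, in this class, the ground state energy per particle is always the infimum over periodic sets with at most two points per period. Theorem \ref{thm1} shows that the formula fails if (C) is only required for $r>\varphi$. Proposition \ref{prop:crit} gives an explicit condition under which a square solves the four-point problem.

To add a tail, we need the optimal square to be stable under a small pressure. Put
\[
\ell(Q):=\frac14\sum_ia_i,\qquad d_t(Q)^2:=\sum_i(a_i-t)^2+\sum_j(b_j-\sqrt2\,t)^2 .
\]
For a potential $V_0$ and $\kappa>0$, consider the following condition.
\begin{itemize}
\item[(S)] There is a continuous $\tau:[-\kappa,\kappa]\to J$ such that, for $|\sigma|\le\kappa$ and $t=\tau(\sigma)$, we have $\E_4[V_0](\boxtimes_t)\le-3-\kappa$ and
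\[
\E_4[V_0](Q)+\sigma(\ell(Q)-t)\ge\E_4[V_0](\boxtimes_t)+\kappa\,d_t(Q)^2\qquad\text{for all }Q\in\Q.
\]
\end{itemize}
A \emph{tail} is a function $U\in C^2([0,\infty))$ that vanishes on $[0,1]$ and tends to $0$ at infinity. With $U_\pm:=\max\{\pm U,0\}$, we assume
\begin{itemize}
\item[(T1)] $|U''(r)|\le\epsilon r^{-p-2}$ for $r\ge1$;
\item[(T2)] $\int_1^\infty r^2U_+(r)\,dr\le\epsilon$.
\end{itemize}
Finally, let
\[
\omega_p(N):=\begin{cases}N^{1/2},&p>3,\\N^{1/2}\log N,&p=3,\\N^{2-p/2},&2<p<3.\end{cases}
\]

\begin{theorem}\label{thm3}
For every $p>2$ there is $c_p>0$ with the following property. Let $V_0$ satisfy {\rm(A)--(C)} and {\rm(S)}, let $U$ be a tail satisfying {\rm(T1)} and {\rm(T2)} with $\epsilon\le c_p\kappa$, and let $V=V_0+U$. Then
\begin{equation}\label{lr}
N\Esq[V]+\tfrac1{18}N^{1/2}\le\E[V](N)\le N\Esq[V]+O(\omega_p(N)).
\end{equation}
Up to isometry there is exactly one optimal periodic set, and it is a square lattice. If $\limsup_{r\to\infty}r^pU(r)<0$, then $\E[V](N)-N\Esq[V]$ is of exact order $\omega_p(N)$.
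\end{theorem}

\subsection{Previous results on the square lattice}
Finite crystallization in $\Z^2$ is known with three-body terms \cite{MPS} and with two species of particles \cite{FK}. For sticky disks in the supremum norm, Brass \cite{Brass} found the minimal energy and Del Nin and De Luca \cite{DD} proved finite crystallization. For one species and a radial one-well potential, the closest work we know is \cite{BDP}.

Two ingredients of our argument have precedents. Graphs in which crossing edges span a complete quadrilateral are the setting of the energy decomposition in \cite{DD}, and graphs with at most one crossing per edge are known to have at most $4N-8$ edges (see \cite{PT}). Our contribution on this point is that both properties hold for all Euclidean ranges below $\varphi$. The golden ratio also occurs as an exceptional ratio in Csizmadia's bound \cite{Cs} on the joint multiplicity of the two smallest distances in a planar set. That bound concerns two exact distances rather than an interval.

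\subsection{Comparison with the triangular case}
The case $r_{max}=1$ of \eqref{well} is the model of Heitmann and Radin \cite{HR}, and the value $-3$ for $r_{max}<\sqrt2$ is the classical planarity bound. Theil \cite{T} proved crystallization to the triangular lattice for narrow wells with tails of order $r^{-5}$. From \cite{T} and \cite{BDP} we take the minimum distance argument and the use of lattice charts and rigidity estimates away from defects.

In that method a defect spoils about $r^3$ pairs of length close to $r$, which leads to the restriction $p>4$. We first subtract from the tail energy the energy of a continuous density. The difference is an interaction between cells that decays like $r^{-p-2}$. The continuous energy is a local term plus a term that is nonnegative for attractive tails. This gains the two missing powers.

\subsection{Comments on the hypotheses}
Condition (A) is a normalization, and the constant in (B) is not optimized. Condition (S) holds for the square well with $r_{max}=\sqrt2$. It also holds for smooth potentials whenever a square is the unique, nondegenerate minimizer of $\E_4$ and has energy below $-3$ (Lemma \ref{lem:S}). Condition (T2) is void if $U\le0$, and for $p>3$ it follows from (T1) up to a constant factor.

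Remark \ref{rmk:sharp} shows that none of $p>2$, (T2) and (S) can be dropped. In particular, we do not claim Theorem \ref{thm3} under the merely one-sided Hessian bounds that \cite{BDP} allows for piecewise $C^2$ potentials. We also leave open the ground state energy of \eqref{well} for $r_{max}\ge\varphi$, including whether $\Z^2$ becomes optimal again at a larger range such as $\sqrt5$.

\section{Proof of Theorem \ref{thm1}}

A set $X\subset\R^2$ is \emph{separated} if its mutual distances are at least $1$. A \emph{bond} of $X$ is a segment of length less than $\varphi$ joining two points of $X$. A \emph{cell of $X$} is a cell with vertices in $X$.

\subsection{Crossings of bonds}

\begin{lemma}\label{lem:elem}\leavevmode
\begin{itemize}
\item[(i)] If $|x|,|y|\in[1,\varphi)$ and the angle between $x$ and $y$ is at most $36^\circ$, then $|x-y|<1$.
\item[(ii)] If $|a-b|\le\varphi$ and $|x-a|,|x-b|\ge1$, then $\dist(x,[a,b])\ge\sin36^\circ>\frac12$.
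\item[(iii)] Every point of a triangle with sides at most $\varphi$ is at distance less than $1$ from a vertex.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $r=|x|$ and $s=|y|$ we have $|x-y|^2\le r^2+s^2-\varphi rs$. This function is strictly convex on $[1,\varphi]^2$. It equals $2-\varphi$ at $(1,1)$ and $1$ at the other three corners, so it is less than $1$ on $[1,\varphi)^2$.

(ii) For $o=\lambda a+(1-\lambda)b$ with $\lambda\in[0,1]$,
\begin{equation}\label{stewart}
|x-o|^2=\lambda|x-a|^2+(1-\lambda)|x-b|^2-\lambda(1-\lambda)|a-b|^2,
\end{equation}
which is at least $1-\varphi^2/4=\sin^236^\circ$.

(iii) A point of the triangle other than a vertex sees some side under an angle of at least $120^\circ$. If it were at distance at least $1$ from both ends, that side would have length at least $\sqrt3>\varphi$.
\end{proof}

By (ii), two distinct bonds of a separated set are disjoint, or share only an endpoint, or \emph{cross}, that is, meet transversally at a point interior to both.

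\begin{lemma}[one crossing per bond]\label{lem:cross}
In a separated set, each bond is crossed by at most one bond. Two crossing bonds are the diagonals of a cell.
\end{lemma}

\begin{proof}
Given a bond $[a,b]$, choose coordinates in which
\[
a=(-\sin\theta,\cos\theta),\qquad b=(\sin\theta,\cos\theta),\qquad30^\circ\le\theta<54^\circ.
\]
The origin need not belong to the set. Let a bond $[c,d]$ cross $[a,b]$ at $o$, with $c$ above the line $ab$. Since $|a|=|b|=1$, formula \eqref{stewart} for $x=d$ and for $x=0$ gives $|d-o|\ge|o|$. Hence
\[
r:=|c|\le|c-o|+|o|\le|c-d|<\varphi.
\]
Write $c=r(\sin\psi,\cos\psi)$ with $|\psi|<90^\circ$. The conditions $|c-a|,|c-b|\ge1$ give $r\ge2\cos(|\psi|-\theta)$, so $\bigl||\psi|-\theta\bigr|>36^\circ$. If $|\psi|>\theta+36^\circ$, then
\[
r\cos\psi<2\cos36^\circ\cos(\theta+36^\circ)=\cos\theta+\cos(\theta+72^\circ)<\cos\theta,
\]
and $c$ would lie below the line $ab$. Therefore
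\[
|\psi|<\theta-36^\circ<18^\circ,\qquad1<2\cos\theta\le r<\varphi.
\]
By Lemma \ref{lem:elem}(i), at most one point of the set satisfies these conditions. So $[a,b]$ determines $c$, and by symmetry it determines $d$.

The vector $c$ makes an angle less than $72^\circ$ with both $a$ and $b$. Thus $|c-a|^2$ and $|c-b|^2$ are less than $1+r^2-r/\varphi<\varphi^2$. The same holds for $d$, so $acbd$ is a cell.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $Q$ be a cell of a separated set $X$. Then $Q$ contains no point of $X$ except its vertices, and the only bonds meeting its interior are its diagonals. Distinct cells of $X$ have disjoint interiors.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:elem}(iii). Consequently, a bond meeting the interior of $Q$ contains a whole chord of $Q$, and there are vertices of $Q$ strictly on each side of this chord. Join two such vertices along the diagonals, through their crossing point. This path meets the bond at an interior point of a diagonal. By Lemma \ref{lem:cross}, the bond is one of the two diagonals.

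In particular, no side of a cell is crossed by a bond, so a side of one cell is never a diagonal of another. The boundary of each cell therefore avoids the interior of every other cell, which gives the last claim.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $V$ satisfy {\rm(A)} and {\rm(C)}. Let $X$ be a separated set with $N$ points and $n_4$ cells. Then $n_4\le N$ and
\begin{equation}\label{lower}
\E[V](X)\ge\sum_{Q\text{ cell of }X}\E_4[V](Q)-3(N-n_4)+\tfrac1{18}N^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
If $X$ lies on a line, it has no cells and fewer than $N$ bonds, and the claim is clear. Otherwise, remove one diagonal from every cell. The remaining bonds do not cross, so they extend to a triangulation of the convex hull of $X$ with vertex set $X$. By Lemma \ref{lem:cells}, each cell is the union of two of its triangles, which we merge. We obtain a tiling of the hull by the $n_4$ cells and $n_3$ triangles, in which every bond is a side of a tile or a diagonal of a cell. If $h$ points of $X$ lie on the boundary of the hull, Euler's formula gives
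\[
2n_4+n_3=2N-2-h.
\]
Call a triangle \emph{long} if one of its sides is not a bond, and let $m$ be the number of long triangles. Share the energy of each side equally between the two adjacent regions. A cell, with its diagonals, receives $\E_4[V](Q)$. A triangle receives at least $-\frac32$, a long triangle at least $-1$, and the exterior at least $-\frac h2$. Therefore
\begin{equation}\label{count}
\E[V](X)-\sum_Q\E_4[V](Q)\ge-\frac32n_3+\frac m2-\frac h2\ge-3(N-n_4)+h+\frac m2 .
\end{equation}

Let $Z$ be the set of points of $X$ that lie on the boundary of the hull or on a long triangle, so that $\sharp Z\le h+3m$. Let $K$ be the union of $X$ and all tiles other than the long triangles. A point of $\partial K$ lies in $Z$ or on a bond with endpoints in $Z$, so it is within $\varphi/2$ of $Z$. The horizontal and vertical lines through any $x\in X$ meet $\partial K$. Hence each coordinate of $x$ is within $\varphi/2$ of the same coordinate of some point of $Z$.

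It follows that $X$ is covered by $(\sharp Z)^2$ squares of side $\varphi$. Each contains at most nine points of $X$, because $\sqrt2\,\varphi/3<1$. Thus $h+\frac m2\ge\frac16\sharp Z\ge\frac1{18}N^{1/2}$, and \eqref{count} gives \eqref{lower}.
\end{proof}

\subsection{Periodic competitors}

\begin{lemma}\label{lem:tiling}
Consider an edge-to-edge tiling of the plane by convex polygons, in which any two vertices of the same tile are at a distance in $[1,\varphi]$. Then the vertex set is separated.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elem}(ii), the open disk of radius $\frac12$ around a vertex $x$ meets only tiles having $x$ as a vertex. If two vertices were at distance less than $1$, both would be vertices of a tile containing their midpoint, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $V$ satisfy {\rm(A)} and {\rm(C)}. Let $Y=Y_Q$ and $e=\E_4[V](Q)$ with $Q\in\Q$, or let $Y$ be the triangular lattice of spacing $r\in[1,\varphi)$ and $e=3V(r)$. Then $Y$ has energy per point $e$, and $\E[V](N)\le Ne+10N^{1/2}$.
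\end{proposition}

\begin{proof}
The set $Y_Q$ is separated by Lemma \ref{lem:tiling}. By Lemma \ref{lem:cells}, its bonds are exactly the sides and diagonals of the tiles. The four tiles at a vertex meet it with the four different corners of $Q$, so half the energy of the bonds at each vertex is $\E_4[V](Q)$. The tiling is combinatorially the square grid. We can thus label $Y_Q$ by $\Z^2$ so that bonds join consecutive points of rows, columns and diagonals. The triangular lattice has the same description with one family of diagonals omitted, since $\sqrt3\,r>\varphi$.

Let $k=\lceil N^{1/2}\rceil$, and let $X_N\subset Y$ correspond to the first $N$ labels of $\{1,\dots,k\}^2$ in lexicographic order. It meets at most $6k-2$ rows, columns and diagonals, each in an interval. So at most $2(6k-2)$ bonds leave $X_N$. Since $V\ge-1$, we get $\E[V](X_N)\le Ne+6k-2\le Ne+10N^{1/2}$.
\end{proof}

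\begin{proof}[Proof of Theorem \ref{thm1}]
Only separated sets have finite energy. If $\sqrt2\le r_{max}<\varphi$, then $\E_4[V]\ge-4$, with equality at $\boxtimes_1$. Every cell has an angle of at least $90^\circ$, and hence a diagonal of length at least $\sqrt2$. So $\E_4[V]\ge-3$ on $\Q$ if $r_{max}<\sqrt2$. Propositions \ref{prop:lower} and \ref{prop:upper} settle both cases.

Now let $r_{max}\ge\varphi$. Put
\[
s_1=\sin36^\circ,\qquad s_2=\sin72^\circ,\qquad a=\tfrac12(1+\varphi),\qquad H=s_1+s_2+\tfrac{\sqrt3}2.
\]
Let $P$ be the regular pentagon of side $1$ with vertices $(\pm\frac12,0)$, $(\pm\frac\varphi2,s_2)$ and $q:=(0,s_1+s_2)$, and let $P'=(a,s_2)-P$. The translates of $P$ and $P'$ by $2a\Z\times\{0\}$ form a chain in which consecutive pentagons share a side. Repeat this chain with vertical period $H$ (Figure \ref{fig}). In each period, the gap between two chains is filled by the following tiles:
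\begin{itemize}
\item the unit equilateral triangle with vertices $q$ and $(\pm\frac12,H)$;
\item the unit equilateral triangle with vertices $(a\pm\frac12,s_2)$ and $(a,H-s_1)$;
\item the two unit rhombi spanned at $q$ by $(\pm\frac\varphi2,-s_1)$ and $(\pm\frac12,\frac{\sqrt3}2)$, with equal signs.
\end{itemize}
The diagonals of the rhombi have lengths $2\sin42^\circ$ and $2\sin48^\circ$, and those of the pentagons have length $\varphi$. By Lemma \ref{lem:tiling}, the vertex set is separated. Each period has $6$ vertices, $12$ sides and $14$ diagonals, so at least $26$ interacting pairs. Taking the $N$ vertices closest to the origin gives $\E[V](N)\le-\frac{13}3N+O(N^{1/2})$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\clip (-0.9,-0.7) rectangle (8.7,4.4);
\foreach \i in {-1,...,3}{\foreach \j in {-1,0,1,2}{
\begin{scope}[shift={(2.618*\i,2.405*\j)}]
\draw[fill=gray!25] (-0.5,0)--(0.5,0)--(0.809,0.951)--(0,1.539)--(-0.809,0.951)--cycle;
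\draw[fill=gray!25] (0.5,0)--(1.309,-0.588)--(2.118,0)--(1.809,0.951)--(0.809,0.951)--cycle;
\draw (-0.5,2.405)--(0,1.539)--(0.5,2.405);
\draw (0.809,0.951)--(1.309,1.817)--(1.809,0.951);
\end{scope}}}
\end{tikzpicture}
\caption{A configuration with lower energy than $\Z^2$ at $r_{max}=\varphi$.}\label{fig}
\end{figure}

\section{General finite-range potentials and proof of Theorem \ref{thm2}}

\subsection{Minimum distance}
The next lemma is a version of \cite[Lemma 2.2]{T} with an explicit constant. Note that (T1) implies $|U(r)|,\,r|U'(r)|\le\epsilon r^{-p}$.

\begin{lemma}\label{lem:delete}
Let $V=V_0+U$, where $V_0$ satisfies {\rm(A)--(C)} and the tail $U$ satisfies {\rm(T1)} with $p>2$ and $\epsilon\ge0$ small in terms of $p$. Every finite nonempty $X$ has a nonempty separated subset $X'$ with $\E[V](X')\le\E[V](X)$.
\end{lemma}

\begin{proof}
Let $x\in X$ maximize $M:=\sharp\{y\in X:|y-x|<1\}$, and suppose $M\ge2$. A region in which all distances are less than $1$ contains at most $M$ points of $X$. By Lemma \ref{lem:elem}(i), ten such regions cover $\{1\le|y-x|<\varphi\}$. Covering the plane by squares of side $\frac12$ gives $\sum_y|U(|x-y|)|\le C\epsilon M$, with $C$ depending only on $p$. Hence
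\begin{equation}\label{site}
\sum_{y\ne x}V(|x-y|)\ge21(M-1)-10M-C\epsilon M\ge(\tfrac12-C\epsilon)M\ge0.
\end{equation}
So deleting $x$ does not increase the energy. Repeat until $M=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{prop:upper} gives the upper bound and the energies per point. For the lower bound, let $\sharp X=N$, take $X'$ from Lemma \ref{lem:delete}, and put $N'=\sharp X'$. By \eqref{lower} and $e[V]\le-3$,
\[
\E[V](X)\ge N'e[V]+\tfrac1{18}(N')^{1/2}\ge Ne[V]+\tfrac1{18}N^{1/2}.
\]
Thus \eqref{bdp} is equivalent to $\Esq[V]=e[V]$. For $t\in J$, the energy per point of $t\Z^2$ is $\E_4[V](\boxtimes_t)$. For $t\ge\varphi/\sqrt2$ it is at least $-2$. For $t<1$ it is nonnegative, since \eqref{site} applies at every lattice point. This proves the last statement.
\end{proof}

\subsection{Minima of the four-point energy}

\begin{proposition}[explicit criterion]\label{prop:crit}
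Let $V$ satisfy {\rm(A)--(C)}. Suppose that, for some $t\in J$ and $\lambda\ge0$, we have $V(t)+V(\sqrt2\,t)\le-\frac32$ and $V\ge\max\{h_1,h_2\}$ on $[1,\varphi)$, where
\[
h_1(r):=V(t)+\lambda\Bigl(\frac{t^2}{r^2}-1\Bigr),\qquad h_2(r):=V(\sqrt2\,t)+\lambda\Bigl(\frac{r^2}{2t^2}-1\Bigr).
\]
Then $t\Z^2$ is optimal and \eqref{bdp} holds.
\end{proposition}

\begin{proof}
Lemma \ref{lem:quad} in the appendix gives $(b_1^2+b_2^2)\sum_ia_i^{-2}\ge16$ for every cell. By the inequality of arithmetic and geometric means,
\[
\frac12\sum_ih_1(a_i)+\sum_jh_2(b_j)-\E_4[V](\boxtimes_t)=\frac\lambda2\Bigl(t^2\sum_ia_i^{-2}+\frac{b_1^2+b_2^2}{t^2}-8\Bigr)\ge0.
\]
Consequently
\begin{equation}\label{gap}
\E_4[V](Q)-\E_4[V](\boxtimes_t)\ge\frac12\sum_i(V-h_1)(a_i)+\sum_j(V-h_2)(b_j)\ge0.
\end{equation}
Since $\E_4[V](\boxtimes_t)\le-3$, Theorem \ref{thm2} applies.
\end{proof}

\begin{lemma}[stability]\label{lem:S}
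Condition {\rm(S)} holds for some $\kappa>0$ in each of the following cases.
\begin{itemize}
\item[(i)] $V_0$ is the square well with $r_{max}=\sqrt2$.
\item[(ii)] $V_0$ is lower semicontinuous and satisfies {\rm(A)--(C)}; a square $\boxtimes_{t_0}$ is, up to isometry, the only minimizer of $\E_4[V_0]$ on $\Q$, and has energy less than $-3$; $V_0$ is $C^2$ near $t_0$ and $\sqrt2\,t_0$; and the Hessian of $\E_4[V_0]$ at $\boxtimes_{t_0}$ is positive definite on the orthogonal complement of the infinitesimal rigid motions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A cell with both diagonals at most $\sqrt2$ has no obtuse angle. It is then a rectangle, and hence a unit square. All other cells have $\E_4[V_0]\ge-3$. Since $\ell$ and $d_1$ are bounded on $\Q$, we may take $\tau\equiv1$ and $\kappa$ small.

(ii) By (B) and continuity at $t_0$, we have $t_0>1$. Represent $\boxtimes_{t_0}$, centered at the origin, by $\vec q\in(\R^2)^4$. Let $\mathcal B$ be a small closed ball around $\vec q$ in the affine space through $\vec q$ orthogonal to the infinitesimal rigid motions. Its elements are cells, and their isometric images fill a neighborhood of $\vec q$.

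For small $|\sigma|$, the function $\E_4[V_0]+\sigma\ell$ is uniformly convex on $\mathcal B$. So it has a unique minimizer there, which depends continuously on $\sigma$, and it grows quadratically away from that minimizer, uniformly in $\sigma$. The quarter-turn, composed with the cyclic relabeling that restores $\vec q$, preserves both $\mathcal B$ and the function. It therefore fixes the minimizer, which must be a square $\boxtimes_{\tau(\sigma)}$. This proves (S), with $\kappa$ small, for cells congruent to an element of $\mathcal B$.

It remains to show that the infimum of $\E_4[V_0]$ over the other cells exceeds $\E_4[V_0](\boxtimes_{t_0})$; we can then decrease $\kappa$. If not, compactness and lower semicontinuity give a limit of such cells with energy at most $\E_4[V_0](\boxtimes_{t_0})<-3$. Its vertices are separated and its diagonals intersect. The diagonals are shorter than $\varphi$, since otherwise the energy would be at least $-3$. By Lemma \ref{lem:cross} the limit is a cell, and hence congruent to $\boxtimes_{t_0}$. This is impossible, as a neighborhood of the square was excluded.
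\end{proof}

\begin{rmk}
Smooth one-well examples of (ii) exist. Let $t=1.05$, $h_1=t^2/r^2-\frac95$ and $h_2=r^2/(2t^2)-\frac95$. On $[1,\varphi]$ the function $h=\max\{h_1,h_2\}$ is negative, first decreases and then increases, and has minimum below $-1$. Choose a smooth one-well $V_0$ satisfying (A)--(C) that lies above $h$ on $[1,\varphi]$ and touches it exactly at $t$ and $\sqrt2\,t$, with $V_0''>h''$ at these points. Then $\E_4[V_0](\boxtimes_t)=-\frac{16}5$, and \eqref{gap} gives uniqueness and nondegeneracy.
\end{rmk}

\section{Long-range potentials and proof of Theorem \ref{thm3}}

Fix $p>2$, $t\in J$ and a tail $U$ satisfying (T1). Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $p$. We write $\jp r:=2+r$, $\square:=[0,1]^2$ and $\|z\|:=\max\{|z_1|,|z_2|\}$. We also regard $U$ as a radial function on $\R^2$, so that
\begin{equation}\label{hess}
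|\nabla^2U(x)|\le C\epsilon\jp{|x|}^{-p-2}.
\end{equation}

\subsection{Good cells and charts}
Let $X$ be a separated set of $N$ points, and let $\eta\in(0,1)$ be a sufficiently small absolute constant. A cell $Q$ of $X$ is \emph{good} if $d(Q):=d_t(Q)\le\eta$. Let $\G$ be the set of good cells and $\Omega$ their union.

A nondegenerate triangle depends smoothly on its side lengths. Hence the vertices of a good cell are within $Cd(Q)$ of those of a square of side $t$, and its angles are $90^\circ+O(\eta)$. By Lemma \ref{lem:cells}, a point of $X$ belongs to at most four good cells. If it belongs to four, then consecutive ones share a side: the far ends of the two sides in question are $O(\eta)$ apart, so they coincide.

Let $\partial X$ be the nonempty set of points that belong to fewer than four good cells. Then
\begin{equation}\label{defects}
\tfrac14\sharp\partial X\le N-\sharp\G\le\sharp\partial X,\qquad\operatorname{Per}(\Omega)\le C\,\sharp\partial X.
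\end{equation}
Our estimates are expressed through
\[
\D:=\sharp\partial X+\sum_{Q\in\G}d(Q)^2,\qquad\mathcal L:=\sum_{Q\in\G}(\ell(Q)-t).
\]

A \emph{frame} $f$ is a good cell $Q_f$ with a marked vertex. Let $u_f:\square\to Q_f$ be the orientation-preserving bilinear parametrization that sends $0$ to this vertex; here bilinear means affine in each variable. It satisfies
\begin{equation}\label{local}
\dist(\nabla u_f,\,t\,SO(2))\le Cd(Q_f)\quad\text{on }\square.
\end{equation}
Let $s(f)\in\R^6$ list the four numbers $a_i-t$ and the two numbers $b_j-\sqrt2\,t$, in the order induced by $u_f$. Thus $|s(f)|=d(Q_f)$. The identity $\sum a_i^2=b_1^2+b_2^2+|x_1-x_2+x_3-x_4|^2$ gives $\sum_j(b_j-\sqrt2\,t)=2\sqrt2\,(\ell(Q)-t)+O(d(Q)^2)$. Summing over the four frames of each good cell, we obtain
\begin{equation}\label{strain}
\sum_fs(f)=4\mathcal L\,(1,1,1,1,\sqrt2,\sqrt2)+O(\D).
\end{equation}

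For $e\in\{\pm e_1,\pm e_2\}$, let $f+e$ be the frame $f'$, if one exists, for which $u_{f'}(\cdot-e)$ agrees with $u_f$ on $\square\cap(\square+e)$. It is unique, and $(f+e)-e=f$. For $w\in\Z^2$, define $f+w$ by taking first the horizontal and then the vertical steps. The map $f\mapsto f+w$ is injective on its domain. Set
\[
R(f):=\dist(Q_f,\partial X),\qquad F_n:=\{f:R(f)\ge50(n+1)\},\qquad S_n:=[-n,n+1]^2\qquad(n\ge0).
\]
Each step changes $R$ by less than $2$.

\begin{lemma}[charts]\label{lem:chart}
Let $f\in F_n$. The frames $f+w$ with $\|w\|\le n$ exist, and the maps $u_{f+w}(\cdot-w)$ glue to a continuous injective map $u:S_n\to\R^2$. Every good cell not contained in $u(S_n)$ is at distance at least $\frac n2-2$ from $Q_f$.
\end{lemma}

\begin{proof}
If $R(f')>0$, four good cells fit around each vertex of $Q_{f'}$. So all four steps from $f'$ exist, and $(f'+e)+e'=(f'+e')+e$ for $e\perp e'$. Let $m=10(n+1)$. Since $R(f)>4m$, this applies to every frame reached from $f$ in at most $2m$ steps. Hence the maps glue to a continuous map $u$ on $S_m$. It is a local homeomorphism in the interior of $S_m$, and by \eqref{local} it changes lengths of paths by a factor between $\frac12$ and $2$.

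We now use the lifting argument of John \cite{John}. A segment from $u(0)$ of length less than $m/2$ lifts to a path from $0$, because the lift has length less than $m$ and cannot reach $\partial S_m$. These lifts define a continuous map $\psi$ on the disk $B(u(0),m/2)$ with
\[
u\circ\psi=\mathrm{id},\qquad|\psi(y)|\le2|y-u(0)|.
\]
This disk contains $u(S_n)$. The set where $\psi\circ u=\mathrm{id}$ is open and closed in $S_n$ and contains $0$, so $u$ is injective on $S_n$. Moreover $B(u(0),n/2)\subset u(S_n)$. The last claim follows, since cells have disjoint interiors and diameter less than $2$.
\end{proof}

\subsection{Expansion of the tail energy}
For $Q\in\G$, let $\mu_Q$ be the uniform probability measure on its four vertices. Let $\nu_Q$ be the image of Lebesgue measure on $\square$ under $u_f$, for any frame $f$ of $Q$. These two measures have the same mass and the same barycenter. Let $\rho$ be the density of $\sum_{Q\in\G}\nu_Q$, and put
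\[
I:=\iint U(x-y)\bigl(\rho(x)-\rho(y)\bigr)^2dx\,dy,\qquad e_U(t):=\frac12\sum_{z\in\Z^2}U(tz).
\]
The function $e_U$ is $C^1$ on $J$, with $|e_U|+|e_U'|\le C\epsilon$.

\begin{proposition}\label{prop:tail}
For every finite separated set $X$,
\[
\E[U](X)=Ne_U(t)+e_U'(t)\,\mathcal L-\tfrac14I+O(\epsilon\D).
\]
\end{proposition}

The proof uses three inequalities on $S_n$, with constants independent of $n$. The first is the rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}, whose constant is invariant under dilation of the domain. It states that for $u\in H^1(S_n;\R^2)$ there is $A\in SO(2)$ with
\begin{equation}\label{fjm}
\|\nabla u-tA\|_{L^2}\le C\|\dist(\nabla u,t\,SO(2))\|_{L^2}.
\end{equation}
The second is Korn's inequality: for $v\in H^1(S_n;\R^2)$ there is a skew matrix $A$ with $\|\nabla v-A\|_{L^2}\le C\|\operatorname{sym}\nabla v\|_{L^2}$. The third concerns the space $\mathcal V_n$ of continuous maps $S_n\to\R^2$ that are bilinear on each unit lattice square:
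\begin{equation}\label{osc}
\osc v\le C\log\jp n\,\|\nabla v\|_{L^2}\qquad(v\in\mathcal V_n).
\end{equation}
To see this, join any unit lattice square to $S_n$ by $O(\log\jp n)$ nested squares, each at most twice as wide as the previous one. By Poincar\'e's inequality, consecutive means of $v$ differ by at most $C\|\nabla v\|_{L^2}$. The same bound holds for the oscillation on a unit square, since bilinear maps form a finite-dimensional space.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
\textbf{Step 1: Subtracting the continuous energy.}
The measure $\sum_{x\in X}\delta_x-\sum_Q\mu_Q$ is nonnegative and has mass at most $\sharp\partial X$. Also $U(0)=0$ and $\sum_{y\in X}|U(x-y)|\le C\epsilon$. Hence
\begin{equation}\label{split}
2\E[U](X)=\iint U(x-y)\rho(x)\rho(y)\,dx\,dy+\sum_{Q,Q'\in\G}G(Q,Q')+O(\epsilon\D),
\end{equation}
where
\[
G(Q,Q'):=\iint U(x-y)\,d(\mu_Q\otimes\mu_{Q'}-\nu_Q\otimes\nu_{Q'}).
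\]
The signed measure here annihilates affine functions, so \eqref{hess} gives
\begin{equation}\label{decay}
|G(Q,Q')|\le C\epsilon\jp{\dist(Q,Q')}^{-p-2}.
\end{equation}

The first term on the right of \eqref{split} equals $(\int_{\R^2}U)\int\rho^2-\frac12I$. On a good cell we may write, after a rigid motion, $u_f=t\,\mathrm{id}+v$ with $|\nabla v|\le Cd(Q)$. Linearizing the side lengths gives $\int_\square\operatorname{div}v=2(\ell(Q)-t)+O(d(Q)^2)$. Therefore
\[
\int_Q\rho^2=\int_\square\frac1{\det\nabla u_f}=t^{-2}-2t^{-3}(\ell(Q)-t)+O(d(Q)^2).
\]
Together with \eqref{defects}, this yields
\begin{equation}\label{cont}
\iint U(x-y)\rho(x)\rho(y)\,dx\,dy=\Bigl(\int_{\R^2}U\Bigr)\bigl(t^{-2}N-2t^{-3}\mathcal L\bigr)-\tfrac12I+O(\epsilon\D).
\end{equation}

\textbf{Step 2: Pairs outside charts.}
Given a frame $f$, take the largest $n$ with $f\in F_n$. By Lemma \ref{lem:chart} and \eqref{decay}, the sum of $|G(Q_f,Q')|$ over the good cells $Q'$ outside the corresponding chart is at most $C\epsilon\jp{R(f)}^{-p}$. If $f\notin F_0$, the same bound holds for the sum over all $Q'$. Since $p>2$,
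\[
\sum_f\jp{R(f)}^{-p}\le\sum_{y\in\partial X}\sum_f\jp{\dist(Q_f,y)}^{-p}\le C\,\sharp\partial X.
\]
The cells within a chart are distinct, so
\begin{equation}\label{inchart}
4\sum_{Q,Q'\in\G}G(Q,Q')=\sum_{z\in\Z^2}\ \sum_{f\in F_{\|z\|}}G(Q_f,Q_{f+z})+O(\epsilon\D).
\end{equation}

\textbf{Step 3: Expansion within a chart.}
Fix $z$, and put $n=\|z\|$ and $\gamma_n:=\epsilon\jp n^{-p-2}\log^2\jp n$. Let $f\in F_n$ have chart $u$. By \eqref{local} and \eqref{fjm}, after a rotation we have $u=t\,\mathrm{id}+v$ with $v\in\mathcal V_n$ and
\begin{equation}\label{rigid}
\|\nabla v\|_{L^2(S_n)}^2\le C\sum_{\|w\|\le n}|s(f+w)|^2.
\end{equation}
Let $\pi$ be the uniform probability measure on the sixteen corners of $\square\times\square$, minus Lebesgue measure on $\square\times\square$. Then
\[
G(Q_f,Q_{f+z})=\int U\bigl(t(z+\xi'-\xi)+v(z+\xi')-v(\xi)\bigr)\,d\pi(\xi,\xi').
\]
Let $G_z$ be the value of this integral at $v=0$. Its linear part in $v$ is
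\[
\Lambda_z(v):=\int\nabla U\bigl(t(z+\xi'-\xi)\bigr)\cdot\bigl(v(z+\xi')-v(\xi)\bigr)\,d\pi(\xi,\xi').
\]
The mean of a bilinear map over $\square$ equals its mean over the corners. So we may subtract the constant $\nabla U(tz)$ from the first factor. By \eqref{hess} and \eqref{decay},
\begin{equation}\label{lin}
|\Lambda_z(v)|\le C\epsilon\jp n^{-p-2}\osc v\quad\text{for all }v\in\mathcal V_n,\qquad|G_z|\le C\epsilon\jp n^{-p-2}.
\end{equation}
We claim that
\begin{equation}\label{taylor}
|G(Q_f,Q_{f+z})-G_z-\Lambda_z(v)|\le C\epsilon\jp n^{-p-2}(\osc v)^2.
\end{equation}
If $\osc v\le1$, this is Taylor's formula with \eqref{hess}. If $\osc v>1$, we bound the three terms separately by \eqref{decay} and \eqref{lin}. Here we use $\dist(Q_f,Q_{f+z})\ge\frac{n-1}2-2$, which for $n\ge1$ follows from Lemma \ref{lem:chart} with $n-1$ in place of $n$.

Next we express $\Lambda_z$ through changes of length. For $\|w\|\le n$, let $L_w(v)\in\R^6$ list the numbers $(v(a)-v(b))\cdot(a-b)/|a-b|$ over the six pairs of corners of $w+\square$. It vanishes only if $v$ is an infinitesimal rigid motion on that square. By finite dimensionality, $\|\operatorname{sym}\nabla v\|_{L^2(w+\square)}\le C|L_w(v)|$. Since $U$ is radial, $\Lambda_z$ vanishes on infinitesimal rigid motions. Thus \eqref{lin}, \eqref{osc} and Korn's inequality give
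\[
|\Lambda_z(v)|\le C\gamma_n\Bigl(\sum_{\|w\|\le n}|L_w(v)|^2\Bigr)^{1/2}\qquad\text{for all }v\in\mathcal V_n.
\]
By Riesz representation there are vectors $\beta_{z,w}\in\R^6$, independent of $X$ and $f$, such that
\[
\Lambda_z(v)=\sum_{\|w\|\le n}\beta_{z,w}\cdot L_w(v),\qquad\sum_w|\beta_{z,w}|^2\le C\gamma_n^2.
\]
In particular, $|\beta_{z,w}|\le C\gamma_n$ and $\sum_w|\beta_{z,w}|\le C\jp n\gamma_n$.

For all vectors $x\ne0$ and $y$ we have $0\le|x+y|-|x|-x\cdot y/|x|\le|y|^2/(2|x|)$. Hence $|s(f+w)-L_w(v)|\le C\|\nabla v\|^2_{L^2(w+\square)}$. Combining this with \eqref{taylor}, \eqref{osc} and \eqref{rigid}, we obtain
\begin{equation}\label{pair}
G(Q_f,Q_{f+z})=G_z+\sum_{\|w\|\le n}\beta_{z,w}\cdot s(f+w)+O\Bigl(\gamma_n\sum_{\|w\|\le n}|s(f+w)|^2\Bigr).
\end{equation}

\textbf{Step 4: Summation.}
For $\|w\|\le n$, the map $f\mapsto f+w$ is injective on $F_n$. Reversing the steps shows that its image contains every frame with $R\ge54(n+1)$. So the image omits at most $C\jp n^2\sharp\partial X$ frames. Therefore
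\[
\sharp F_n=4N+O(\jp n^2\D),\qquad\sum_{f\in F_n}|s(f+w)|^2\le4\D,
\]
and the Cauchy--Schwarz inequality on the omitted frames gives
\[
\sum_{f\in F_n}s(f+w)=\sum_fs(f)+O(\jp n\D).
\]
Sum \eqref{pair} over $f\in F_n$ and use \eqref{strain}. The result is
\[
\sum_{f\in F_n}G(Q_f,Q_{f+z})=4NG_z+\beta_z\mathcal L+O(\jp n^2\gamma_n\D),
\]
where $\beta_z\in\R$ is independent of $X$ and $|\beta_z|\le C\jp n\gamma_n$. Because $p>2$,
\[
\sum_{z\in\Z^2}\jp{\|z\|}^2\gamma_{\|z\|}=\epsilon\sum_{z\in\Z^2}\jp{\|z\|}^{-p}\log^2\jp{\|z\|}\le C\epsilon.
\]
Now \eqref{split}, \eqref{cont} and \eqref{inchart} give numbers $\alpha,\beta$, independent of $X$, with
\[
\E[U](X)=\alpha N+\beta\mathcal L-\tfrac14I+O(\epsilon\D).
\]
To identify them, take $X=t'\{1,\dots,k\}^2$ with $t'\ge t$ close to $t$, and let $k\to\infty$. Here $\sharp\partial X=O(k)$, and $I=o(k^2)$ because $U$ is integrable. Dividing by $k^2$, we find $e_U(t')=\alpha+\beta(t'-t)+O((t'-t)^2)$. Thus $\alpha=e_U(t)$ and $\beta=e_U'(t)$.
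\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Note that $\kappa\le1$, since $\E_4[V_0]\ge-4$. We take $c_p$ small enough for each of the following steps.

\medskip
\textbf{Step 1: The lattice spacing.}
As $|e_U'|\le C\epsilon\le\kappa$, the continuous map $\sigma\mapsto e_U'(\tau(\sigma))$ has a fixed point $\sigma\in[-\kappa,\kappa]$. Set
\[
t:=\tau(\sigma),\qquad e_0:=\E_4[V_0](\boxtimes_t),\qquad e:=e_0+e_U(t).
\]
Then $\sigma=e_U'(t)$ and $|\sigma|\le C\epsilon$. The number $e$ is the energy per point of $t\Z^2$, and $e\le-3$.

\medskip
\textbf{Step 2: The lower bound.}
Let $X$ be separated. By \eqref{lower} and $e_0\le-3-\kappa$,
\[
\E[V_0](X)-Ne_0\ge\sum_{Q\text{ cell of }X}\bigl(\E_4[V_0](Q)-e_0\bigr)+\kappa(N-n_4)+\tfrac1{18}N^{1/2}.
\]
By (S), a cell that is not good contributes at least $\kappa\eta^2-|\sigma|\ge\kappa\eta^2/2$. A good cell contributes at least $\kappa d(Q)^2-\sigma(\ell(Q)-t)$. With \eqref{defects}, we get
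\begin{equation}\label{short}
\E[V_0](X)\ge Ne_0-\sigma\mathcal L+\frac{\kappa\eta^2}8\D+\tfrac1{18}N^{1/2}.
\end{equation}

Let $g(z):=|\Omega\,\triangle\,(\Omega+z)|$. By \eqref{defects}, $g(z)\le|z|\operatorname{Per}(\Omega)\le C|z|\D$. By \eqref{local}, $\|\rho-t^{-2}\mathbf 1_\Omega\|_{L^2}^2\le C\D$. Since $1\le t^4<2$, it follows that
\[
\tfrac14g(z)-C\D\le\int\bigl(\rho(x+z)-\rho(x)\bigr)^2dx\le C\jp{|z|}\D.
\]
Multiply the left inequality by $U_-(z)$ and the right one by $U_+(z)$, and integrate. By (T1) and (T2), this gives $-I\ge\frac14\int U_-g-C\epsilon\D$.

Now add Proposition \ref{prop:tail} to \eqref{short}. The terms in $\mathcal L$ cancel, and the errors $O(\epsilon\D)$ are absorbed. For an arbitrary $X$ with $N$ points, we apply the result to the subset $X'$ of Lemma \ref{lem:delete}, taking $X'=X$ if $X$ is separated. Since $e\le-3$, we obtain
\begin{equation}\label{final}
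\E[V](X)-Ne\ge\tfrac1{18}N^{1/2}+\sharp(X\setminus X')+\frac{\kappa\eta^2}{16}\D+\frac1{16}\int_{\R^2}U_-\,g,
\end{equation}
where $\D$ and $g$ refer to $X'$. In particular, no square lattice has energy per point below $e$. So $e=\Esq[V]$, and the lower bound in \eqref{lr} follows.

\medskip
\textbf{Step 3: The remainder.}
Let $X_N\subset t\Z^2$ be as in the proof of Proposition \ref{prop:upper}. For $z\in\Z^2$, at most $C\min\{N,|z|N^{1/2}\}$ of its points $x$ have $x+tz\notin X_N$. Since $V(r)\ge-Cr^{-p}$,
\[
\E[V](X_N)\le Ne+C\sum_{z\ne0}|z|^{-p}\min\{N,|z|N^{1/2}\}=Ne+O(\omega_p(N)).
\]

For the matching lower bound, suppose that $U(r)\le-cr^{-p}$ for $r\ge r_1$. In this paragraph constants may depend on $V$, and $N$ is large. If $X'$ has at most $N/2$ good cells, the right side of \eqref{final} is at least $cN$, by \eqref{defects}. Otherwise $L:=|\Omega|^{1/2}$ is of order $N^{1/2}$. Since $\int|\Omega\cap(\Omega+z)|\,dz=|\Omega|^2$, the mean of $g$ over $\{L\le|z|<2L\}$ is at least $L^2$. The triangle inequality gives $g(z/2)\ge g(z)/2$. So for $r=2^{-j}L$, $j\ge0$, the mean of $g$ over $\{r\le|z|<2r\}$ is at least $rL$. Hence
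\[
\int U_-\,g\ge cL\sum_{j\ge0:\ 2^{-j}L\ge r_1}(2^{-j}L)^{3-p}\ge c\,\omega_p(N).
\]

\medskip
\textbf{Step 4: Uniqueness.}
Let $Y$ be periodic and optimal, and apply \eqref{final} to $X=Y\cap B_R$. The left side is $o(N)$ as $R\to\infty$. If $Y$ were not separated, periodicity would force $X'$ to omit a positive fraction of $X$. So $Y$ is separated, $X'=X$ and $\D=o(N)$. By periodicity again, every point of $Y$ is a vertex of four cells, each a square of side $t$. Thus $Y$ contains an isometric copy of $t\Z^2$, and by Lemma \ref{lem:cells} it contains no other point. \qed

\begin{rmk}[sharpness]\label{rmk:sharp}
In each example below, $\delta>0$ can be arbitrarily small.

(a) If $U(r)=-\delta r^{-p}$ for large $r$, with $p\le2$, then $\E[V](N)/N\to-\infty$.

(b) Let $U(r)=\delta r^{-p}$ for large $r$, with $2<p\le3$, so that (T2) fails. Suppose that $t\Z^2$ has finite energy per point $e$. The interaction of a $k\times k$ patch with the rest of the lattice is at least $ck\log k-Ck$, with constants depending on $V$ and $t$. So for large $k$ the patch has energy less than $k^2e$. Distant copies of this patch show that no square lattice is optimal.

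(c) Condition (S) cannot be weakened to uniqueness of the minimizing square. Let $1<t_0<\varphi/\sqrt2$, and let $V_0\in C^1$ satisfy (A)--(C) and equal $-1$ exactly on $[t_0,\sqrt2\,t_0]$. As in Lemma \ref{lem:S}(i), $\boxtimes_{t_0}$ is the only minimizer of $\E_4[V_0]$. Let $U=\delta U_1$, where the tail $U_1\le0$ vanishes on $[0,\varphi]$ and equals $-r^{-p}$ on $[2,\infty)$. Since $e_U'>0$ on $[1,\infty)$, a best square lattice has spacing $t$ slightly below $t_0$. Shear it, so that its squared distances become $t^2(m^2+n^2+2\theta mn)$. For small $\theta$ the $V_0$-energy is constant, while the $U$-energy is even and strictly concave in $\theta$. Hence no square lattice is optimal.
\end{rmk}

\appendix
\section{An inequality for cells}

\begin{lemma}\label{lem:quad}
Every cell satisfies $(b_1^2+b_2^2)\sum_{i=1}^4a_i^{-2}\ge16$.
\end{lemma}

\begin{proof}
Let $a_i=|x_i-x_{i+1}|$, with indices modulo $4$, and let $b_1=|x_1-x_3|$, $b_2=|x_2-x_4|$. Write the crossing point of the diagonals as
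\[
o=\lambda_1x_1+\lambda_3x_3=\lambda_2x_2+\lambda_4x_4,\qquad\lambda_1+\lambda_3=\lambda_2+\lambda_4=1.
\]
Lemma \ref{lem:elem}(ii) gives $\lambda_i\ge\sin36^\circ/\varphi>\frac13$. So $\xi:=2\sqrt{\lambda_1\lambda_3}$ and $\zeta:=2\sqrt{\lambda_2\lambda_4}$ lie in $[0.9,1]$. Expanding around $o$, we find
\[
\sum_i\lambda_i\lambda_{i+1}a_i^2=\sum_i\lambda_i|x_i-o|^2=\tfrac14(\xi^2b_1^2+\zeta^2b_2^2).
\]
Moreover $\bigl(\sum_i\sqrt{\lambda_i\lambda_{i+1}}\bigr)^2=(1+\xi)(1+\zeta)\ge2(\xi+\zeta)$. By the Cauchy--Schwarz inequality,
\[
\sum_ia_i^{-2}\ge\frac{8(\xi+\zeta)}{\xi^2b_1^2+\zeta^2b_2^2}.
\]
It remains to note that
\begin{multline*}
(\xi+\zeta)(b_1^2+b_2^2)-2(\xi^2b_1^2+\zeta^2b_2^2)\\
=(1-\xi)\bigl[(1+2\xi)b_1^2-b_2^2\bigr]+(1-\zeta)\bigl[(1+2\zeta)b_2^2-b_1^2\bigr]\ge0,
\end{multline*}
because each bracket is at least $2.8-\varphi^2>0$.
\end{proof}

\end{document}
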